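\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\newtheorem{dfn}[equation]{Definition}

\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\h}{\mathsf{h}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}

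\title[Multiplicities of A-upper motives]
{A-upper motives and their multiplicities for arbitrary reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be any reductive group over a field and let $p$ be a prime. We determine the complete decomposition of the Chow motive, with coefficients in $\Z/p\Z$, of every projective $G$-homogeneous variety, in terms of one cycle for each higher Tits $p$-index of $G$. All summands are Tate shifts of A-upper motives, as De Clercq, Karpenko and Qu\'eguiner-Mathieu proved for $p'$-inner groups. Their shifts and multiplicities are read off from the projective parts of explicit modular representations built from the Weyl group. The same data determine the Galois action on the geometric Chow groups of each A-upper motive. In characteristic zero, we also classify the indecomposable summands, and describe their multiplicities, for motives in Morava $K$-theory of any height.
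\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Motivic decompositions entered the theory of algebraic groups through the work of Rost and Vishik on quadrics, see \cite{Vquad}. They have become a standard source of discrete invariants of projective homogeneous varieties. With coefficients in $\F=\Z/p\Z$, the Chow motive of such a variety is in a unique way a sum of indecomposable motives \cite{CM}. To know this decomposition is to answer two questions: what the pieces are, and with which shifts and multiplicities they occur.

Karpenko answered the first question for inner and $p$-inner groups \cite{upper,outer}: the pieces are Tate shifts of upper motives. De Clercq, Karpenko and Qu\'eguiner-Mathieu introduced A-upper motives and showed that they play the same role for $p'$-inner groups \cite[Theorem 6.3]{DKQ}. Karpenko then allowed an arbitrary group, but only the so-called consistent varieties \cite{cons}. Examples of Karpenko and Zhu show how the Galois action complicates the picture \cite{KZ}. The second question was answered for generically split varieties by Petrov, Semenov and Zainoulline, by means of the $J$-invariant \cite{PSZ}, and for normed motives of generically quasi-split varieties by Geldhauser and Zhykhovich \cite{GZ}. For other varieties of inner type, partial information comes from shells \cite{GPS} and from Hopf algebra coactions \cite{PS}. Versal torsors have been approached through Hecke-type algebras \cite{NPSZ}.

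Here we answer both questions for all reductive groups and all their projective homogeneous varieties. Each Tits index $s$ that $G$ acquires over a $p$-special extension of the base field has a finite symmetry group $\Delta_s$ and a relative Weyl group. The nil-Coxeter algebra of the latter acts on a graded permutation $\F[\Delta_s]$-module $\cN_s(X)$, which depends only on the type of the variety $X$. The arithmetic of $G$ singles out one element $\rho_s$ of this algebra, up to a scalar. Theorem \ref{main} says that the A-upper motives $U_{s,A}$ of $G$ are parametrized by the indexes $s$ and the indecomposable projective $\F[\Delta_s]$-modules $A$, and that
\[
M(X)\simeq\bigoplus_{s,A,i}U_{s,A}\{i\}^{\oplus m(s,A,i)},
\]
where $m(s,A,i)$ is the multiplicity of $A$ as a direct summand in the degree $i$ part of $\cN_s(X)/\ker\rho_s$. This removes the hypothesis of \cite[Theorem 6.3]{DKQ} and turns its qualitative conclusion into a formula. The cycles $\rho_s$ are the input of the formula, as the $J$-invariant is in \cite{PSZ}. We do not determine which families of cycles occur.

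The formula is deduced from Theorem \ref{structure}, which also holds for Morava $K$-theories in characteristic zero. In that setting upper motives can split further, as in the case of maximal orthogonal Grassmannians \cite{GLPS}. The theorem classifies the resulting pieces for every $G$.

The proof draws on several earlier ideas. Discarding anisotropic motives over function fields is the principle behind Vishik's isotropic motives \cite{Viso} and the Tate traces of \cite{DQ}; see also the first shell of \cite{GPS} and its use in \cite[\S7]{In}. Our Hopf algebra is modelled on the one Petrov and Semenov attach to the Borel variety \cite{PS}. The treatment of the Galois group follows Green's theory of vertices and Brou\'e's description of $p$-permutation modules \cite{Broue}. The structure theorems of \cite{upper,outer,DKQ} are not used.

The paper is organized as follows. Section \ref{nota} collects the facts we need on motives. Indexes are defined in \S\ref{ind}, and \S\ref{fibre} attaches a fibre functor to each of them. In \S\ref{indec} we classify indecomposable motives, for Chow groups and Morava $K$-theory at once. Section \ref{dec} returns to Chow motives and proves the main theorem. In \S\ref{appl} we compute the geometric Chow groups of A-upper motives and work out the types ${}^3D_4$ and ${}^6D_4$ at $p=3$. We also show that every modular representation of every finite group occurs in the formula.

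\section{Notation}\label{nota}

We fix a field $F$ and a prime $p$, and put $\F=\Z/p\Z$. A bar denotes extension of scalars to a separable closure. The letter $\h$ stands for one of the following theories:
\begin{itemize}
\item the Chow ring $\Ch$ with coefficients in $\F$, for arbitrary $F$;
\item for $F$ of characteristic $0$, the Morava $K$-theory $K(n)$, obtained from algebraic cobordism \cite{LM} by specializing to the Honda formal group law of height $n\geq1$ over $\F$ (so $v_n=1$).
\end{itemize}
Gradings are by dimension. In the second case, degrees and Tate shifts are read modulo $p^n-1$. We write $M(X)$ for the covariant $\h$-motive of a smooth projective variety $X$, and $\F\{i\}$ for the Tate motives. We put
\[
\Hom^\bullet(M,M')=\bigoplus_i\Hom(M\{i\},M'),\qquad \h(M)=\Hom^\bullet(\F,M).
\]
If $L/F$ is finite separable, $Y^F$ and $M^F$ are the corestrictions of an $L$-variety $Y$ and of an $L$-motive $M$. A variety is \emph{quasi-homogeneous} if its components have the form $Y^F$ with $Y$ projective homogeneous.

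We use the following standard facts. See \cite{EKM} and \cite[\S3]{outer} for $\Ch$, and \cite{LM} for $K(n)$.
\begin{enumerate}
\item[(M1)] Motives form a rigid tensor category, and $M(X)^*=M(X)\{-\dim X\}$ for connected $X$. Corestriction is adjoint to restriction on both sides, and $(M_L\otimes M')^F=M\otimes M'^F$.
\item[(M2)] For every field, $\h(\Spec F)=\F$, and push-forward along a finite extension is multiplication by its degree. For connected smooth $Y$, the ring $\h(Y)$ is the sum of $\F$ and a nilpotent ideal, and the pull-back $\h(Y\times X)\to\h(X_{F(Y)})$ is surjective.
\item[(M3)] If $\mathbb G_m$ acts on a smooth projective $X$, then $M(X)$ is a sum of shifts of the motives of the components of the fixed locus, one for each component. If $X$ is projective homogeneous and $\mathbb G_m$ acts through a cocharacter of the group, these components are quasi-homogeneous.
\end{enumerate}
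Fact (M3) is proved for integral Chow motives in \cite[\S\S3--4]{Brosnan}. It passes to cobordism, hence to $K(n)$, by \cite[Corollary 2.8]{VY}.

Let $\cQ(F)$ be the category of summands of finite sums of shifts of motives of quasi-homogeneous $F$-varieties. These categories are stable under tensor product, restriction and corestriction.

\begin{lemma}\label{nil}
An endomorphism $f$ of $M\in\cQ(F)$ which vanishes over some field extension is nilpotent. Consequently, the Krull--Schmidt property holds in $\cQ(F)$, and an endomorphism of an indecomposable object is nilpotent or invertible.
\end{lemma}

\begin{proof}
For $\Ch$, see \cite[\S2]{outer}. For $K(n)$, the homogeneous case is due to Gille and Vishik \cite{GV}; we recall the argument to cover our situation. Suppose that $g\in\End M$ vanishes over all residue fields of a smooth projective variety $B$. By localization and resolution of singularities, composition with $g$ lowers the filtration of $\Hom^\bullet(M(B),M)$ by dimension of support in $B$. So $g^{\dim B+1}$ kills this group.

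We may assume $M=\bigoplus_{j=1}^kM(X_j)\{i_j\}$, with $X_j$ connected of dimension at most $d$. Let $r\geq k$ be the rank of $M$. We bound the nilpotence exponent of $f$ in terms of $k,r,d$, by descending induction on $k$. If $X_j\neq\Spec F$, then over any field where $X_j$ has a point, (M3) gives a decomposition of $M$ of the same kind with more than $k$ terms. Hence a bounded power $f^N$ vanishes on all such $M(X_j)\{i_j\}$. The remaining terms are Tate motives. The components of $f^N$ between them are zero, since they vanish over an extension. Thus $f^{2N}=0$.

The last assertion follows because $\End M$ is finite modulo a nil ideal.
\end{proof}

A smooth projective variety $X$ is \emph{anisotropic} if the push-forward $\deg\colon\h(X)\to\F$ is zero, and \emph{isotropic} otherwise. We say that $X$ \emph{carries} a motive $M$ if $M$ is a summand of $M(X)\otimes M'$ for some $M'$. In that case $M$ is a summand of $M(X)\otimes M$. Indeed, the natural map $M(X)\otimes M\to M$ is split by the diagonal when $M=M(X)\otimes M'$, and being split passes to summands. If there is a morphism $X'\to X$, its graph shows that $X$ carries $M(X')$. An isotropic variety carries every motive.

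The next statement is a form of the splitting lemma of \cite{VZ}.

\begin{lemma}\label{spread}
Let $Y$ be a projective homogeneous $F$-variety, $K=F(Y)$, and $M,M'\in\cQ(F)$. If $M_K$ is a summand of $M'_K$, then $M(Y)\otimes M$ is a summand of $M(Y)\otimes M'$.
\end{lemma}

\begin{proof}
Let $a\colon M_K\to M'_K$ and $b\colon M'_K\to M_K$ satisfy $ba=1$. By (M2), $a$ is the generic fibre of some $\tilde a\colon M(Y)\otimes M\to M'$. Put
\[
\hat a=(1\otimes\tilde a)(\diag\otimes1)\colon M(Y)\otimes M\to M(Y)\otimes M',
\]
and define $\hat b$ likewise. Over $\bar K$ all these motives are split. There $\hat b\hat a$ is an $\h(Y_{\bar K})$-linear endomorphism of $\h(Y_{\bar K})\otimes\h(M_{\bar K})$, and it reduces to $ba=1$ modulo the nilpotent maximal ideal. By Lemma \ref{nil}, $\hat b\hat a-1$ is nilpotent, so $\hat b\hat a$ is invertible.
\end{proof}

\section{Indexes}\label{ind}

From now on $G$ is an arbitrary reductive group over $F$. Let $E/F$ be the minimal Galois extension over which $G$ is of inner type. The group $\Gamma=\Gal(E/F)$ acts on the set $D$ of simple roots and on the Weyl group $W$, preserving the length $\ell$.

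For a subgroup $Q\subset\Gamma$ and a $Q$-stable subset $\tau\subset D$, let $X_{Q,\tau}$ be the $E^Q$-variety of parabolic subgroups of type $\tau$. Geometrically it is $G/P_J$, where $J=D\setminus\tau$ is the set of simple roots of a Levi subgroup. A \emph{flag scheme} of $G$ is a finite disjoint union $X$ of $F$-varieties $X_{Q,\tau}^F$. We write $\pi_0(X)$ for the $\Gamma$-set of components of $X_E$, and $\tau(o)$ for the type of a component $o$. The projective $G$-homogeneous varieties are the flag schemes for which $\pi_0$ is a point. Let $\cC(G)\subset\cQ(F)$ consist of the summands of finite sums of shifts of motives of flag schemes.

By a \emph{pair} we mean $s=(Q,\sigma)$, with $Q\subset\Gamma$ a subgroup and $\sigma\subset D$ stable under $Q$. The group $\Gamma$ acts on pairs. We write $(Q',\sigma')\geq(Q,\sigma)$ if $Q'\subset Q$ and $\sigma'\supset\sigma$. To a pair $s$ we attach
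\[
L=E^Q,\qquad Y=Y_s=X_{Q,\sigma},\qquad K=L(Y),\qquad Z=\coprod_{s'>s}Y_{s'}^L,
\]
as well as the group $\Delta=\Delta_s=\Gamma_s/Q$, where $\Gamma_s$ is the stabilizer of $s$.

\begin{dfn}
The pair $s$ is an \emph{index} of $G$ (for the theory $\h$) if $Z_K$ is anisotropic.
\end{dfn}

Since $Y(K)\neq\emptyset$, this means that $Q$ is a $p$-group and that $X_{Q,\sigma'}$ is anisotropic over $K$ for all $Q$-stable $\sigma'\supsetneq\sigma$. For $\h=\Ch$, it means that $s$ is the Tits index of $G$ over a $p$-special closure of $K$, so we recover the higher Tits $p$-indexes of \cite{DG}. An index for $K(n)$ is also an index for $\Ch$.

For a pair $s$ and a $Q$-stable $\tau$, put $I=D\setminus\sigma$, $J=D\setminus\tau$, and
\[
W_s^\tau=\{w\in W^Q\mid w(J)\text{ consists of positive roots and contains }I\}.
\]
These are the minimal representatives of the $Q$-stable double cosets $W_IwW_J$ which are equal to $wW_J$. For inner groups they also appear in \cite{DC}.

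\begin{lemma}\label{BB}
Let $s$ be a pair and $X$ a flag scheme. Then $M(X)_K$ is the sum of a motive carried by $Z_K$ and of Tate motives. The latter come from the components $X_{Q,\tau(o)}$ of $X_L$ with $o\in\pi_0(X)^Q$, and such a component contributes $|W_s^{\tau(o)}|$ of them. If $s$ is an index, then $W_s^\tau$ is empty unless $\tau\subset\sigma$.
\end{lemma}

\begin{proof}
Let $Q'\subsetneq Q$. As $Y(K)\neq\emptyset$, any variety over the field $E^{Q'}\otimes_LK$ maps to $Z_K$. This disposes of the components of $X_L$ which are not geometrically connected.

Consider now $X_{Q,\tau}$. The generic point of $Y$ is a parabolic subgroup $P\subset G_K$ of type $\sigma$. Write $P=P(\lambda)$ for a cocharacter $\lambda$ of $G_K$, let $C$ be the Levi subgroup centralizing $\lambda$, and apply (M3). Over $\bar K$, each $P$-orbit contains exactly one component of the fixed locus. So these components are indexed by $W_I\backslash W/W_J$, and the Galois group of $K$ permutes them through $Q$.

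A component over $K$ which is not geometrically connected therefore maps to $Z_K$. A geometrically connected one is a variety of parabolic subgroups of $C$, that is, the generic fibre of $X_{Q,\sigma'}\to Y$ for some $\sigma'\supset\sigma$. It maps to $Z_K$ unless it is a point, and it is a point exactly when $W_IwW_J=wW_J$.

Finally, if $W_s^\tau\neq\emptyset$, then $X_{Q,\tau}$ and $Y$ both have $K$-points. So does $X_{Q,\sigma\cup\tau}$ by \cite{BT}, and for an index this forces $\tau\subset\sigma$.
\end{proof}

\section{A fibre functor}\label{fibre}

In this section $s$ is a fixed index. We attach to it a tensor functor with values in the modules over a finite-dimensional Hopf algebra.

Call an $L$-motive $M$ \emph{admissible} if $M_K$ is a summand of a sum of finitely many Tate motives and a motive carried by $Z_K$. Admissible motives are stable under sums, shifts, summands, duals and tensor products. By Lemma \ref{BB}, they include $M(Y)$ and the restrictions of all objects of $\cC(G)$.

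Let $\omega(M)$ be the quotient of $\h(M_K)$ by the kernel of its pairing with $\h(M_K^*)$. This construction makes sense for any $K$-motive. It kills the motives carried by $Z_K$, because $Z_K\times X$ is anisotropic for every $X$. For admissible $M$, the graded space $\omega(M)$ is thus finite-dimensional. The external product
\[
\omega(M)\otimes\omega(M')\to\omega(M\otimes M')
\]
is an isomorphism: this is clear if $M_K$ is a Tate motive, and both sides vanish if $M_K$ is carried by $Z_K$. So $\omega$ is a tensor functor on admissible motives.

Put $V=\omega(M(Y))$. It is a commutative local ring with a nondegenerate form $\langle x,y\rangle=\deg(xy)$. Let $e\in V_0$ be the class of the generic point of $Y$, viewed as a $K$-point. The residue map of $V$ is $x\mapsto\langle x,e\rangle$, and $xe=\langle x,e\rangle e$. Let $R\subset V$ be the image of $\h(Y)$, and let $R^+$ be its maximal ideal.

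The form identifies the free $V$-module $V\otimes\omega(M)$ with $\Hom_\F(V,\omega(M))$. Reduction modulo the maximal ideal of $V$ becomes $f\mapsto f(e)$. Let $\cR(M)\subset V\otimes\omega(M)$ be the image of $\h(M(Y)\otimes M)$. Equivalently, it is the image of $\Hom^\bullet(M(Y),M)$.

\begin{lemma}\label{LH}
Let $M$ be admissible. The map $\cR(M)\to\omega(M)$, $f\mapsto f(e)$, is surjective. Any lifts $f_1,\dots,f_k$ of a basis of $\omega(M)$ form an $R$-basis of $\cR(M)$.
\end{lemma}

\begin{proof}
Surjectivity is (M2). The $f_j$ form a $V$-basis of $V\otimes\omega(M)$ by Nakayama's lemma. Lift the dual basis of $\omega(M^*)$ to $g_1,\dots,g_k\in\cR(M^*)$. The $V$-bilinear pairing $(\ ,\ )$ between $V\otimes\omega(M)$ and $V\otimes\omega(M^*)$ is induced by a morphism of $L$-motives, so it maps $\cR(M)\times\cR(M^*)$ to $R$. The matrix $(f_j,g_l)$ is the identity modulo $R^+$, hence invertible over $R$. If $f=\sum x_jf_j$ lies in $\cR(M)$, then $\sum_jx_j(f_j,g_l)\in R$ for all $l$. Therefore all $x_j$ lie in $R$.
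\end{proof}

Let $\cH$ be the algebra of endomorphisms of $\omega$. An element of $\cH$ is a family of linear endomorphisms of the spaces $\omega(M)$, for $M$ admissible, which commutes with the maps induced by $\Hom^\bullet(M,M')$.

We recall some properties of a finite-dimensional Hopf algebra, see \cite[Chapters 2--3]{Mont}. It is self-injective, and the invariants of its regular module form a line. Duals of free modules are free, and so is the tensor product of a free module with any module. Note also that a graded submodule which is a direct summand is a graded direct summand: take the degree $0$ part of a retraction.

\begin{prop}\label{Hopf}
With the above notation, the following hold.
\begin{enumerate}
\item The map $h\mapsto he$ is an isomorphism of $\cH$ onto $\Ann_V(R^+)$.
\item $\cH$ is a graded cocommutative Hopf algebra, with dual algebra $V/R^+V$, and $\omega$ is a tensor functor to graded $\cH$-modules.
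\item The $\cH$-module $V$ is free.
\item For admissible $M$, every $\cH$-linear map $V\to\omega(M)$ or $\omega(M)\to V$ is induced by an element of $\Hom^\bullet(M(Y),M)$ or $\Hom^\bullet(M,M(Y))$, respectively.
\end{enumerate}
\end{prop}

\begin{proof}
(1) For $f\in\cR(M)$ we have
\begin{equation}\label{action}
h\cdot f(e)=f(he).
\end{equation}
So $h$ is determined by $he$, by Lemma \ref{LH}. Multiplication by $r\in R^+$ comes from a morphism of motives and kills $e$, so it kills $he$. Conversely, let $x\in\Ann_V(R^+)$. If $f\in\cR(M)$ and $f(e)=0$, then $f=\sum r_jf_j$ with $r_j\in R^+$, whence $f(x)=\sum f_j(r_jx)=0$. The rule $f(e)\mapsto f(x)$ thus defines an element $h\in\cH$ with $he=x$. It is homogeneous if $x$ is.

(2) The map $\diag_*\colon V\to V\otimes V$ is dual to the multiplication. The subspace $\Ann_V(R^+)=(R^+V)^\perp$ is therefore a subcoalgebra, dual to $V/R^+V$. Transport its coproduct to $\cH$ and write it as $h\mapsto\sum h'\otimes h''$. For $a=f(e)$ and $b=g(e)$ we have $a\otimes b=(f\otimes g)\diag_*(e)$, so \eqref{action} gives
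\[
h(a\otimes b)=\sum h'a\otimes h''b.
\]
An element of $\cH\otimes\cH$ is determined by its value on $e\otimes e$, so the coproduct is multiplicative. The counit is the action on $\omega(\F)$, so it is multiplicative too. Since $V/R^+V$ is local with residue field $\F$, the coalgebra $\cH$ is connected, and the antipode exists.

(3) Put $r=\dim\cH$. The $\cH$-module $V'=V/R^+V$ is dual to $\cH e$, so it is free of rank one. The elements of $\cR(M)\subset V\otimes\omega(M)$ are $\cH$-invariant, because they come from morphisms whose source is a Tate motive. By Lemma \ref{LH} for $M=M(Y)$ and Nakayama's lemma, $V\otimes V'$ has a $V$-basis of invariant elements. The multiplication of $V$ is $\cH$-linear, so
\[
V^{\oplus r}\simeq V\otimes V'\simeq\cH^{\oplus\dim V}
\]
as $\cH$-modules. Taking invariants shows that $r$ divides $\dim V$. The Krull--Schmidt theorem for modules now shows that $V$ is free.

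(4) By (3), the invariants of $V\otimes\omega(M)$ have dimension $(\dim V/r)\dim\omega(M)$. They contain $\cR(M)$, which has dimension $\dim R\cdot\dim\omega(M)$. The $R$-module $V$ is generated by $r$ elements, so $\dim V\leq r\dim R$. Hence $\cR(M)$ is the whole space of invariants. This is the first assertion. Applied to $M^*$, it gives the second.
\end{proof}

We now bring in the Galois group. The variety $Y$ is obtained by base change from $Y_0=X_{\Gamma_s,\sigma}$, and $K$ is Galois over the function field of $Y_0$, with group $\Delta$. So $\Delta$ acts on $\omega(M)$ whenever $M$ is an admissible motive defined over $E^{\Gamma_s}$. This action is compatible with tensor products.

On $V$, the group $\Delta$ preserves the product, the form, $e$ and $R$. By Proposition \ref{Hopf}(1) it acts on $\cH$. Applying $\delta\in\Delta$ to \eqref{action} gives $\delta(ha)=\delta(h)\delta(a)$. In particular, $\Delta$ acts on $\cH$ by Hopf algebra automorphisms. We obtain a finite-dimensional graded Hopf algebra and a functor
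\[
\cS_s=\cH\rtimes\Delta,\qquad \omega_s(M)=\omega(M_L).
\]
It is a tensor functor from $F$-motives with admissible restriction to graded $\cS_s$-modules.

\begin{prop}\label{full}
Put $T_s=M(Y)^F$. Then $\omega_s(T_s)\simeq\cS_s\otimes_\cH V$. For $M\in\cC(G)$, every morphism of graded $\cS_s$-modules between $\omega_s(T_s\{i\})$ and $\omega_s(M)$, in either direction, is induced by a morphism of motives.
\end{prop}

\begin{proof}
We have $\pi_0(Y^F)=\Gamma/Q$, and the component $\gamma Q$ has type $\gamma\sigma$. By Lemma \ref{BB}, it contributes to $\omega_s(T_s)$ only if $\gamma$ normalizes $Q$ and $\gamma\sigma\subset\sigma$, that is, if $\gamma\in\Gamma_s$. These components are permuted simply transitively by $\Delta$. Let $\iota\colon M(Y)\to(T_s)_L$ and $\kappa\colon(T_s)_L\to M(Y)$ be the inclusion and the projection given by the component $Q$. Then
\[
\omega_s(T_s)=\bigoplus_{\delta\in\Delta}\delta\,\omega(\iota)V,
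\]
which is the first claim.

For the second we may take $i=0$. An $\cS_s$-linear map $\varphi\colon\omega_s(T_s)\to\omega_s(M)$ is determined by $\varphi\,\omega(\iota)$. By Proposition \ref{Hopf}(4), this composite is induced by some $f\colon M(Y)\to M_L$. By adjunction, $f=f'_L\iota$ for some $f'\colon T_s\to M$, and then $\omega_s(f')=\varphi$. Likewise, a map $\psi\colon\omega_s(M)\to\omega_s(T_s)$ is determined by $\omega(\kappa)\psi$. This is induced by some $g\colon M_L\to M(Y)$, and the other adjunction gives $g'\colon M\to T_s$ with $g=\kappa g'_L$.
\end{proof}

\section{Indecomposable motives}\label{indec}

The functors $\omega_s$ reduce decompositions of motives to decompositions of modules. The theory $\h$ is still either $\Ch$ or $K(n)$.

\begin{thm}\label{structure}
Let $G$ be a reductive group over $F$. Choose one index in each $\Gamma$-orbit.
\begin{enumerate}
\item Let $s$ be an index and $\Pi$ an indecomposable projective graded $\cS_s$-module. Up to isomorphism, there is a unique indecomposable motive $U(s,\Pi)$ in $\cC(G)$ with $\omega_s(U(s,\Pi))\simeq\Pi$. If $\Pi$ is a summand of $\cS_s\{i\}$, then $U(s,\Pi)$ is a summand of $T_s\{i\}$.
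\item The multiplicity of $U(s,\Pi)$ in a motive $M\in\cC(G)$ equals the multiplicity of $\Pi$ as a direct summand of $\omega_s(M)$.
\item Every indecomposable motive in $\cC(G)$ is isomorphic to $U(s,\Pi)$ for exactly one of the chosen indexes $s$ and exactly one $\Pi$ up to isomorphism.
\end{enumerate}
\end{thm}

\begin{proof}
(1) and (2). By self-injectivity, $\cH e$ is a graded summand of $V$. So $\cS_s$ is a graded summand of $\omega_s(T_s)$. Choose $i$ such that $\Pi$ is a summand of $\cS_s\{i\}$. If $U$ is an indecomposable summand of $T_s\{i\}$, its local endomorphism ring surjects onto that of the graded module $\omega_s(U)$, by Proposition \ref{full}. Hence $\omega_s(U)$ is zero or indecomposable. For one of these summands $U$ we then have $\omega_s(U)\simeq\Pi$.

Let $M\in\cC(G)$ be indecomposable, and suppose that $\Pi$ is a summand of $\omega_s(M)$. By Proposition \ref{full}, the inclusion and the projection lift to morphisms $U\to M\to U$. Their composite induces the identity of $\Pi$, so it is not nilpotent. By Lemma \ref{nil} it is invertible, and $M\simeq U$. This proves (1), and (2) follows by additivity.

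(3) Let $M\in\cC(G)$ be indecomposable. The set of pairs $s$ such that $Y_s^F$ carries $M$ is $\Gamma$-stable and contains $(\Gamma,\emptyset)$. Let $s$ be a maximal element of this set.

We claim that $Z_K$ does not carry $M_K$. Otherwise $M_K$ is a summand of $M(Z)_K\otimes M_K$. By Lemma \ref{spread}, $M(Y)\otimes M_L$ is then a summand of $M(Y\times_LZ)\otimes M_L$. Corestricting, we see that $T_s\otimes M$, and hence $M$, is a summand of $M(Y\times_LZ)^F\otimes M$. By the Krull--Schmidt property, $M$ is a summand of $M(Y\times_LY_{s'}^L)^F\otimes M$ for a single $s'>s$. Thus $Y_{s'}^F$ carries $M$, contrary to the choice of $s$.

The claim shows that $Z_K$ is anisotropic, so $s$ is an index. Replacing $s$ by a conjugate, we may assume it is a chosen one. Together with Lemma \ref{BB} and the Krull--Schmidt property, the claim also shows that $M_K$ has a Tate summand. So $\omega_s(M)\neq0$. This module is a summand of $\omega_s(T_s)\otimes\omega_s(M)$, which is free because $\omega_s(T_s)$ is. It therefore has an indecomposable projective graded summand $\Pi$, and $M\simeq U(s,\Pi)$ by (2).

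Suppose finally that $U(s,\Pi)\simeq U(s',\Pi')$. Then $\omega_s(T_{s'})\neq0$, so $s\geq\gamma s'$ for some $\gamma\in\Gamma$ by Lemma \ref{BB}. By symmetry $s$ and $s'$ are conjugate, hence equal. Applying $\omega_s$ gives $\Pi\simeq\Pi'$.
\end{proof}

\section{Motivic decompositions}\label{dec}

From now on $\h=\Ch$, and we make Theorem \ref{structure} explicit. Following \cite[Definitions 5.1 and 6.1]{DKQ}, an \emph{A-upper motive} of $G$ is an indecomposable summand $U$ of some $M(X_{Q,\tau})^F$ such that $\Ch^0(\bar U)\neq0$.

Let $s=(Q,\sigma)$ be an index. The set $W_s=W_s^\sigma=\{w\in W^Q\mid w(I)=I\}$ is its relative Weyl group. Let $\cN_s^\tau$ be the graded vector space with basis $[w]$, $w\in W_s^\tau$, where $[w]$ has degree $\ell(w)$. For $u\in W_s$ and $v\in W_s^\tau$, put
\begin{equation}\label{nilcox}
[u]\cdot[v]=
\begin{cases}
[uv]&\text{if }uv\in W_s^\tau\text{ and }\ell(uv)=\ell(u)+\ell(v),\\
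0&\text{otherwise.}
\end{cases}
\end{equation}
For $\tau=\sigma$, this is the product of the nil-Coxeter algebra $\cN_s=\cN_s^\sigma$. For a flag scheme $X$, put
\[
\cN_s(X)=\bigoplus_{o\in\pi_0(X)^Q}\cN_s^{\tau(o)}.
\]
The group $\Delta_s$ permutes its basis through the actions of $\Gamma$ on $\pi_0(X)$ and $W$. If $X$ is projective homogeneous of type $\tau$, then $\cN_s(X)=\cN_s^\tau$.

\begin{prop}\label{Schubert}
The Schubert classes identify $V$ with $\cN_s$, and identify $\omega_s(M(X))$ with $\cN_s(X)$ as a graded $\F[\Delta_s]$-module. An element $h\in\cH$ acts as multiplication by $he\in\cN_s$, in the sense of \eqref{nilcox}.
\end{prop}

\begin{proof}
We keep the notation of the proof of Lemma \ref{BB}. Over $\bar K$, choose a maximal torus containing the image of $\lambda$, and a Borel subgroup $B\subset P=P_I$ containing this torus. For $w\in W_s^\tau$, let $O_w\subset Y\times X_{Q,\tau}$ be the closure of the set of pairs of parabolic subgroups in relative position $w$. It is defined over $L$, and $\delta\in\Delta_s$ takes $O_w$ to $O_{\delta w}$. Its fibre over $P$ is the closure of $PwP_J/P_J=BwP_J/P_J$. Thus $(O_w)_*e$ is the Schubert class $[w]$.

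The opposite Schubert variety is the closure of the orbit of the $K$-point $wP_J$ under $P(\lambda^{-1})$, so it is defined over $K$ as well. Schubert classes and opposite Schubert classes are dual to each other. Hence the $[w]$ are linearly independent in $\omega(M(X_{Q,\tau}))$. They form a basis by Lemma \ref{BB}.

By \eqref{action}, we have $h[v]=(O_v)_*(he)$. It remains to check that $(O_v)_*[u]=[u]\cdot[v]$, which can be done over $\bar K$. There $O_v\to Y$ is a locally trivial fibration. The part of $O_v$ above the Schubert variety of $u$ is integral, of dimension $\ell(u)+\ell(v)$. Its image in $G/P_J$ is the closure of $BuBvP_J/P_J$, a union of cells $Buv'P_J/P_J$ with $v'\leq v$. In the second case of \eqref{nilcox}, this image has smaller dimension. In the first case, the multiplication map $BuB\times^BBvP_J/P_J\to BuvP_J/P_J$ is an isomorphism. The formula follows.
\end{proof}

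\begin{dfn}\label{rho}
Among the cycles on the $L$-variety $Y$ which are not numerically trivial modulo $p$ over $K=L(Y)$, choose one of least dimension. We denote its class in $V=\cN_s$ by $\rho_s$.
\end{dfn}

The dimension of $\rho_s$ is the canonical $p$-dimension of $Y$, by the criterion of \cite{incomp}. The next lemma shows that the choice only affects $\rho_s$ by a scalar.

The algebra $\cH$ lives in nonnegative degrees, and $\cH_0=\F$. So the degree $0$ part of $\cS_s$ is $\F[\Delta_s]$. The indecomposable projective graded $\cS_s$-modules are therefore the shifts of the modules
\[
\tilde A=\cS_s\otimes_{\F[\Delta_s]}A=\cH\otimes A,
\]
where $A$ is an indecomposable projective $\F[\Delta_s]$-module. We put $U_{s,A}=U(s,\tilde A)$.

\begin{lemma}\label{socle}
The element $\rho_s$ lies in $\cH e\simeq\cH$. It spans the socle of $\cH$, which is also its component of top degree. For a finite-dimensional graded $\cS_s$-module $N$, the multiplicity of $\tilde A\{i\}$ as a summand of $N$ equals that of $A$ as a summand of the $\F[\Delta_s]$-module $(N/\ker\rho_s)_i$.
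\end{lemma}

\begin{proof}
The element $\rho_s$ has least dimension in $R$, so it is killed by $R^+$ and lies in $\cH e$. Like every element of $R$, it is $\cH$-invariant. The invariants of $\cH$ form a line. Since $\cH$ is local, this line is the socle, and it contains the component of top degree.

The line $\F\rho_s$ is $\Delta_s$-stable. So $N\mapsto N/\ker\rho_s$ is an additive functor to graded $\F[\Delta_s]$-modules. It takes $\tilde A\{i\}$ to $A$, placed in degree $i$.

Now let $N$ be indecomposable, and let $A$ be a summand of $(N/\ker\rho_s)_i$. As $A$ is projective, its inclusion lifts to a map $A\to N_i$. This extends to an $\cS_s$-linear map $\tilde A\{i\}\to N$. The extension is injective on the $\cH$-socle $\rho_s\otimes A$, hence injective. It splits because $\cS_s$ is self-injective, and so $N\simeq\tilde A\{i\}$. The lemma follows by additivity.
\end{proof}

\begin{thm}\label{main}
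Let $G$ be an arbitrary reductive group over a field $F$, and consider Chow motives with coefficients in $\F=\Z/p\Z$. Let $s$ run over representatives of the $\Gamma$-orbits of indexes of $G$, and $A$ over the isomorphism classes of indecomposable projective $\F[\Delta_s]$-modules.
\begin{enumerate}
\item The motives $U_{s,A}$ are pairwise non-isomorphic, and they are exactly the A-upper motives of $G$.
\item Let $X$ be a projective $G$-homogeneous variety, or more generally a flag scheme of $G$. The complete decomposition of its motive is
\[
M(X)\simeq\bigoplus_{s,A}\ \bigoplus_{i\geq0}U_{s,A}\{i\}^{\oplus m(s,A,i)},
\]
where $m(s,A,i)$ is the multiplicity of $A$ as a direct summand of the $\F[\Delta_s]$-module $\bigl(\cN_s(X)/\ker\rho_s\bigr)_i$.
\end{enumerate}
\end{thm}

\begin{proof}
By Theorem \ref{structure}, the $U_{s,A}\{i\}$ list the indecomposable objects of $\cC(G)$ without repetition, and $U_{s,A}$ is a summand of $M(Y_s)^F$. Since $\omega_s(U_{s,A})_0=A$ is nonzero, the motive $(U_{s,A})_K$ has $\F$ as a summand. Hence $\Ch^0(\bar U_{s,A})\neq0$, and $U_{s,A}$ is A-upper. Conversely, an A-upper motive is isomorphic to some $U_{s,A}\{i\}$. Comparing the lowest Tate summands over $\bar F$ gives $i=0$. This proves (1).

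Assertion (2) combines Theorem \ref{structure}, Proposition \ref{Schubert} and Lemma \ref{socle}.
\end{proof}

\begin{rem}
If $G$ is of inner type, the multiplicity of the shifted upper motive $U(Y_s)\{i\}$ is the rank of $\rho_s$ on $\cN_s(X)_i$. If $G$ is $p'$-inner, all $\F[\Delta_s]$-modules are projective, so the whole of $\cN_s(X)/\ker\rho_s$ contributes. If $G$ is quasi-split, the indexes are the pairs $(Q,D)$ with $Q$ a $p$-group, and $\rho_s=1$. The theorem then becomes the decomposition of a permutation module by its Brauer quotients \cite{Broue}.
\end{rem}

\section{Consequences and examples}\label{appl}

The cycles $\rho_s$ also describe the A-upper motives themselves. The graded Galois module $\Ch(\bar U)$ encodes the Artin shape of $U$, studied in \cite{KZ}.

\begin{cor}\label{shape}
The $\Gamma$-action on the Dynkin diagram, the indexes of $G$ and the cycles $\rho_s$ determine the graded $\F[\Gamma]$-module $\Ch(\bar U_{s,A})$ for all $s$ and $A$. In particular, they determine the rank and the Poincar\'e polynomial of every A-upper motive.
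\end{cor}

\begin{proof}
The group $\Delta_s$ acts on the $F$-variety $Y_s^F$ through right translations of $\pi_0(Y_s^F)=\Gamma/Q$. We have $\omega_s(T_s)_0=\F[\Delta_s]$. So an idempotent of $\F[\Delta_s]$ cuts out a summand $M_{s,A}$ of $T_s$ with $\omega_s(M_{s,A})_0\simeq A$. The action permutes Schubert bases. Hence $\Ch(\bar M_{s,A})$ and all the spaces $\omega_{s'}(M_{s,A})$, with their actions of $\Delta_{s'}$ and $\rho_{s'}$, are known from the given data. Theorem \ref{structure} and Lemma \ref{socle} then compute the polynomials in the relations
\[
[M_{s,A}]=\sum_{s',A'}c_{s,A}^{s',A'}(t)\,[U_{s',A'}].
\]
These hold in the Grothendieck group of $\cC(G)$, where $t$ is the Tate shift.

By Lemma \ref{BB}, a coefficient vanishes unless $s'\geq\gamma s$ for some $\gamma\in\Gamma$. For $s'=s$, its constant term is $1$ if $A'\simeq A$ and $0$ otherwise, because $\rho_s$ is injective on $\omega_s(T_s)_0$. So the matrix $c(0)$ is unitriangular, and $c(t)$ is invertible over $\Z[[t]]$. Its inverse expresses the classes of the modules $\Ch(\bar U_{s,A})$ through those of the $\Ch(\bar M_{s,A})$, in the split Grothendieck group of $\F[\Gamma]$-modules.
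\end{proof}

For the smallest indexes relevant to a variety, the formula can be restated in terms of rational cycles on that variety.

\begin{cor}\label{own}
Let $X$ be a projective $G$-homogeneous variety, and let $s$ be an index such that $Y_s$ is isotropic over $L(X)$. Then $(\cN_s(X)/\ker\rho_s)_i$ is dual to the image of $\Ch^i(X_L)$ in $\cN_s(X)$.
\end{cor}

\begin{proof}
By Lemma \ref{spread}, $M(X_L)$ is a summand of $M(Y)\otimes M(X_L)$. By Proposition \ref{Hopf}, $N=\cN_s(X)$ is therefore a projective, hence free, $\cH$-module, and its invariants are the classes coming from $\Ch(X_L)$. On a free module, $\ker\rho_s=\cH_{>0}N$. The intersection form identifies the dual of $N/\cH_{>0}N$ with the invariants.
\end{proof}

The condition that $\rho_s$ span the socle of a Hopf algebra is restrictive, and it can determine the cycle. We show this for the trialitarian groups at $p=3$. Groups of type ${}^6D_4$ are neither $3$-inner nor $3'$-inner; for ${}^3D_4$, compare \cite{GZ}.

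\begin{example}\label{triality}
Let $p=3$ and let $G$ be of type ${}^3D_4$ or ${}^6D_4$, with central vertex $2$. Let $Q\subset\Gamma$ be the subgroup of order $3$. Assume that the Borel variety of $G$ is anisotropic.

Over a $3$-special field, an inner group of type $D_4$ is split. An isotropic group of type ${}^3D_4$ is quasi-split there, since its semisimple anisotropic kernel can only have factors of type $A_1$. So the indexes are $(1,D)$, $(Q,D)$ and $(Q,\emptyset)$. Let $X$ be projective homogeneous of type $\tau\neq\emptyset$. Then the last index does not contribute.

For $s=(1,D)$ we have $\rho_s=1$, and the $U_{s,A}$ are Artin motives. The projective part of $\cN_s(X)$ is spanned by the Schubert classes not fixed by $Q$. Let $M^\tau_{\mathrm{AT}}$ be the sum of shifted Artin motives given by this graded permutation module.

For $s=(Q,D)$, the group $W_s$ is dihedral of order $12$. It is generated by the reflection $a$ of the vertex $2$ and the product $b$ of the three other simple reflections. The group $\Delta_s$ acts trivially on $\cN_s$, whose Poincar\'e polynomial is
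\[
(1+t)(1+t^3)(1+t^4+t^8).
\]
The dimension of $\cH$ is the order of an infinitesimal group scheme, so it is a power of $3$. It divides $12$ by freeness, and it is not $1$ because $Y$ is anisotropic. So $\dim\cH=3$.

A nonzero element $\theta\in\cH$ of least positive degree $d$ is primitive. Its square is nonzero, since the coproduct of $\theta^2$ contains $2\theta\otimes\theta$. Hence $\cH=\F[\theta]/(\theta^3)$. As $1+t^d+t^{2d}$ divides the polynomial above, $d\in\{1,2,4\}$. Now $[a]^2=0$ and $\cN_s$ vanishes in degree $2$, so $\theta=x[ab]+y[ba]$. The relation $\theta^3=(x^3+y^3)[ababab]=0$ gives $y=-x$. Therefore
\[
\rho_s=[abab]+[baba].
\]
Computing its ranks by \eqref{nilcox}, we find
\[
M(X)\simeq M^\tau_{\mathrm{AT}}\oplus
\begin{cases}
U\oplus U\{1\}&\text{if }\tau=\{2\},\\
U\oplus U\{3\}&\text{if }\tau=\{1,3,4\},\\
U\oplus U\{1\}\oplus U\{3\}\oplus U\{4\}&\text{if }\tau=D.
\end{cases}
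\]
Here $U=U_{s,\F}$ is indecomposable. Counting Tate motives gives $\bar U\simeq\F\oplus\F\{4\}\oplus\F\{8\}$.
\end{example}

In general, the modules in Theorem \ref{main} need not be summands of permutation modules. In fact they are subject to no restriction.

\begin{example}\label{universal}
Let $\Gamma$ be a finite group and $N$ a finite-dimensional $\F[\Gamma]$-module. Embed $N^*$ in $\F[\Sigma]$, where $\Sigma$ is a nonempty finite free $\Gamma$-set. Put $E_0=\mathbb C(x_o,y_o\mid o\in\Sigma)$ and $F_0=E_0^\Gamma$. The symbol algebras $B_o=(x_o,y_o)$ of degree $p$ are permuted by $\Gamma$, and their Brauer classes are linearly independent.

For $c\in N^*$, consider the Severi--Brauer variety of $\bigotimes_oB_o^{\otimes c_o}$, where $0\leq c_o<p$. The product of these varieties descends to $F_0$. Let $F$ be its function field, and put $E=E_0\otimes_{F_0}F$. By Amitsur's theorem, the kernel of $\F[\Sigma]\to\operatorname{Br}E$ is $N^*$.

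Let $G$ and $X$ be obtained by descent to $F$ from $\prod_o\operatorname{PGL}_1(B_o)$ and from the product of the Severi--Brauer varieties of the $B_o$. The group $G$ splits over $E(X)$, so Corollary \ref{own} applies to $s=(1,D)$, for which $\Delta_s=\Gamma$. The image of $\Ch^1(X_E)$ in $\Ch^1(\bar X)=\F[\Sigma]$ is $N^*$. Hence
\[
\bigl(\cN_s(X)/\ker\rho_s\bigr)_1\simeq N.
\]

In particular, take $p$ odd, $\Sigma=\Gamma$ of order $2$, and for $N$ either of the two characters (compare the quadratic Weil transfers of \cite{KZ}). Both groups have the indexes $(1,\emptyset)$ and $(1,D)$, with cycles of dimensions $0$ and $p-1$. Yet the summand of $M(X)$ with shift $1$ is a shift of the upper motive of $X$ only for the trivial character. So the cycles in Theorem \ref{main} cannot be replaced by the canonical $p$-dimensions.
\end{example}

\end{document}
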